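\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\Sy}{{\mathfrak{S}}}
\newcommand{\Fe}{{\mathfrak{F}}}
\newcommand{\V}{{\mathrm{V}}}
\newcommand{\Qu}{{\mathrm{Q}}}
\newcommand{\M}{{\mathrm{M}}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\PSO}{{\operatorname{PSO}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
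\newcommand{\PSp}{{\operatorname{PSp}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{case}[equation]{}
\newtheorem{assumption}[equation]{Assumption}

\title{Perfect finite subgroups of the Cremona group of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the finite perfect subgroups of $\Cr_3(\CC)$: there are seventeen
non-trivial ones. Exactly nine other finite perfect groups act faithfully on
rationally connected threefolds.
\end{abstract}
\maketitle

\section{Introduction}
The Cremona group $\Cr_d(\CC)$ consists of the birational self-maps of $\PP^d$.
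A group is \emph{perfect} if it equals its derived subgroup. The derived series
of a finite group ends with a perfect group, so knowing the perfect subgroups of
$\Cr_d(\CC)$ means knowing its finite subgroups up to solvable quotients.
For $d=2$ they can be read off from the work of Dolgachev and Iskovskikh
\cite{DI}. For $d=3$ the basic result is due to Prokhorov.

\begin{theorem}[\cite{P12}]\label{th-simple}
The finite simple subgroups of $\Cr_3(\CC)$ are $\A_5$, $\A_6$, $\A_7$,
$\PSL_2(7)$, $\SL_2(8)$ and $\PSp_4(3)$. The only other finite simple group
acting faithfully on a rationally connected threefold is $\PSL_2(11)$.
\end{theorem}

Blanc, Cheltsov, Duncan and Prokhorov \cite{BCDP} showed that a quasi-simple
non-simple group acting faithfully on a rationally connected threefold is one of
\begin{equation}\label{eq-BCDP}
\SL_2(5),\quad 3.\A_6,\quad \SL_2(7),\quad \SL_2(9)=2.\A_6,\quad 6.\A_6 .
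\end{equation}
They left open whether the last two groups occur, and whether $\SL_2(7)$ lies in
$\Cr_3(\CC)$. Recently Fuentes \cite{Fu} classified the almost simple groups and
Loginov \cite{Lo} the abelian ones.
In this paper we replace simplicity by perfectness, and so allow any solvable
radical and any number of simple factors. The notation in the next statement is
explained in \S\ref{s-examples}.

\begin{theorem}\label{th-main-1}
A non-trivial finite perfect group embeds into $\Cr_3(\CC)$ if and only if it is
one of the following:
\begin{equation}\label{eq-R}
\begin{gathered}
\A_5,\ \ \A_6,\ \ \A_7,\ \ \PSL_2(7),\ \ \SL_2(8),\ \ \PSp_4(3),\ \
\SL_2(5),\ \ 3.\A_6,\\
\A_5^2,\ \ \A_5^3,\ \ \A_5\times\SL_2(5),\ \ \SL_2(5)\circ\SL_2(5),\\
\A_5\times\A_6,\ \ \A_5\times\PSL_2(7),\ \ \Fe_2,\ \ \M_{20},\ \
\muu_2^4\rtimes\A_6 .
\end{gathered}
\end{equation}
\end{theorem}

We deduce this from a result on all rationally connected threefolds, which also
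describes the actions of the additional groups.

\begin{theorem}\label{th-main-2}
Let $X$ be a rationally connected threefold and let $G\subset\Bir(X)$ be a
non-trivial finite perfect group that is not in the list \eqref{eq-R}.
Then $X$ is not rational, and the action is birational to one of the following:
\begin{enumerate}
\item $\PSL_2(11)$ on one of the two Fano threefolds of \cite{P12};
\item $\Fe_3=\muu_3^4\rtimes\A_5$ on the Fermat cubic;
\item $\Fe_4=\muu_4^4\rtimes\A_5$ on the Fermat quartic;
\item $2.\M_{20}$ on the quartic double solid of Example~\ref{ex-Mukai};
\item $4.\M_{20}$ on the quartic of Example~\ref{ex-Mukai};
\item $\SL_2(5)\times\PSL_2(7)$ on a del Pezzo fibration of degree $2$;
\item $\SL_2(5)\times\SL_2(5)$ on a conic bundle over $\PP^1\times\PP^1$;
\item $\SL_2(9)$ on a conic bundle over $\PP^2$;
\item $\SL_2(7)$ on a conic bundle or on one of the two threefolds of
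Example~\ref{ex-SL27}.
\end{enumerate}
Each of these nine groups occurs.
\end{theorem}

\begin{remark}
Thus the derived series of any finite non-solvable subgroup of $\Cr_3(\CC)$ ends
with a group from \eqref{eq-R}. We do not determine which solvable extensions of
these groups occur, and we do not classify their actions. The uniqueness and
non-rationality in (iii) also follow from Loginov's results on $\muu_4^4$,
see \cite{Lo}.
\end{remark}

The proof is by induction on $|G|$ and uses Theorem~\ref{th-simple} and the list
\eqref{eq-BCDP}. As in \cite{P12}, the equivariant Minimal Model Program (MMP)
leads to a conic bundle, a del Pezzo fibration, or a \emph{$G\QQ$-Fano}
threefold, that is, a terminal Fano threefold with $\rk\Cl(X)^G=1$. For
fibrations the groups are easy to find, and the work lies in proving
non-rationality. On a Fano threefold we compare the action of a minimal normal
subgroup on $H^0(X,-K_X)$ with the Lefschetz formula.

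Examples are given in \S\ref{s-examples} and facts on finite groups in
\S\ref{s-groups}. The induction is set up in \S\ref{s-reduction}.
Fibrations are treated in \S\ref{s-fibrations}, and Fano threefolds in
\S\S\ref{s-Fano}--\ref{s-nonGor}.

\subsection*{Conventions}
We work over $\CC$. Simple groups are non-abelian. A \emph{section} of a group is
a quotient of a subgroup. A finite group is \emph{semisimple} if it is a central
product of quasi-simple groups, its \emph{components}. We write $\V_4$ for the
Klein four-group and $\Qu_8$ for the quaternion group. A group is \emph{listed}
if it appears in \eqref{eq-R} or in Theorem~\ref{th-main-2}. Multiples of $K_X$
carry their natural linearization. We often use that a perfect group acts
trivially on a one-dimensional vector space, on an elliptic curve, and on a set of
at most four points, and that its non-trivial orbits in $\PP^1$ have length at
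least $12$.

\section{Examples}\label{s-examples}
Put $\Fe_m=(\muu_m^5/\muu_m)\rtimes\A_5$. The even sign changes and even
permutations of six coordinates generate a subgroup $\muu_2^4\rtimes\A_6$ of
$\PSO_6(\CC)\simeq\PGL_4(\CC)$. Its subgroup lying over an intransitive
$\A_5\subset\A_6$ is $\Fe_2$. The one lying over a transitive $\A_5$ is the
Mathieu group $\M_{20}$. The preimage of $\M_{20}$ in $\SL_4(\CC)$ is perfect.
We denote it by $4.\M_{20}$, and its quotient by $\pm1$ by $2.\M_{20}$.
Let $S_2$ be the double plane branched along the Klein quartic.

\begin{example}\label{ex-rational}
All groups in \eqref{eq-R} act on rational threefolds. For the simple ones see
\cite{P12}. The groups $\SL_2(5)$ and $3.\A_6$ lie in $\GL_3(\CC)$, and the last
three groups lie in $\PGL_4(\CC)$. The central product
$\SL_2(5)\circ\SL_2(5)\subset\SO_4(\CC)$ acts on an affine quadric. The direct
products act on the product of $\PP^1$ and a rational surface.
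\end{example}

\begin{example}
The group $\Fe_m$ acts on $\{\sum x_i^m=0\}\subset\PP^4$. For $m=3,4$ this is a
non-rational Fano threefold \cite{CG}, \cite{IM}.
\end{example}

\begin{example}\label{ex-Mukai}
The group $4.\M_{20}$ preserves Mukai's smooth quartic form
$\phi=\sum_{i=1}^4x_i^4+12x_1x_2x_3x_4$, see \cite{Mu}. So it acts faithfully on
the quartic $y^4=\phi$, and $2.\M_{20}$ acts faithfully on the double solid
$u^2=\phi$. Neither threefold is rational \cite{IM}, \cite{Vo}.
\end{example}

\begin{example}[\cite{BCDP}]\label{ex-SL27}
The group $\SL_2(7)\subset\SL_4(\CC)$ has invariants $\phi_4$, $\phi_6$ of degrees
$4$, $6$. It acts faithfully on the quartic $y^4=\phi_4$ and on the double solid
$y^2=\phi_6$. Both are smooth, hence non-rational \cite{IM}, \cite{Is}.
\end{example}

\begin{example}
Let $\psi$ be the invariant of degree $30$ of $\SL_2(5)\subset\SL_2(\CC)$. The
equation $\psi(s)x^2+\psi(t)y^2=w^2$, where $x$ and $y$ have bidegrees $(-15,0)$
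and $(0,-15)$, defines a conic bundle over $\PP^1\times\PP^1$. Since $15$ is odd,
$\SL_2(5)^2$ acts on it faithfully. Likewise $\SL_2(5)$ acts faithfully on the
curve $C=\{y^2=\psi(s)\}$. So $\SL_2(5)\times\PSL_2(7)$ acts faithfully on the
del Pezzo fibration $(C\times S_2)/\muu_2\to\PP^1$, where $\muu_2$ acts by the
two covering involutions.
\end{example}

\begin{example}
Let $U$ be a faithful four-dimensional representation of $G=\SL_2(9)$. Let $G$
act on $L=\CC(\PP^2)$ through $\A_6$, and put $K=L^G$. By Galois descent
$(\wedge^2U\otimes L)^G$ is a six-dimensional $K$-space. The Pl\"ucker form on it
is isotropic by the Tsen--Lang theorem. Hence $U\otimes L$ contains a $G$-stable
plane. By descent again, this plane carries a non-degenerate invariant quadratic
form $q$. The center of $G$ acts on the conic $\{q=1\}$ by $v\mapsto-v$. So $G$
acts faithfully on a conic bundle over $\PP^2$, which is rationally connected.
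\end{example}

\section{Finite groups}\label{s-groups}
\begin{theorem}[\cite{DI}]\label{th-DI}
The non-trivial finite perfect subgroups of $\Cr_2(\CC)$ are $\A_5$, $\SL_2(5)$,
$\A_5^2$, $\A_6$ and $\PSL_2(7)$. Up to conjugacy, $\A_5^2$ acts on
$\PP^1\times\PP^1$, the group $\A_6$ on $\PP^2$, and $\PSL_2(7)$ on $\PP^2$ or
$S_2$. If $M$ is one of these five groups and $M\times\muu_2$ acts faithfully on a
del Pezzo surface $F$, then $M=\A_5$ or $(M,F)=(\PSL_2(7),S_2)$.
\end{theorem}

\begin{theorem}[\cite{Bl}, \cite{Br}]\label{th-linear}
The irreducible finite perfect subgroups of $\PGL_4(\CC)$ are $\A_5$, $\A_6$,
$\A_7$, $\PSL_2(7)$, $\PSp_4(3)$, $\A_5^2$, $\Fe_2$, $\M_{20}$ and
$\muu_2^4\rtimes\A_6$. Only for the last two does the perfect lift to
$\SL_4(\CC)$ contain the scalar $i$. A primitive finite perfect subgroup of
$\SL_5(\CC)$ without non-trivial scalars is simple.
\end{theorem}

\begin{case}\label{invariants}
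\textbf{Invariants.} Molien's formula gives the following for these lifts. In
degrees $2,4,6$ the group $\SL_2(7)$ has $0,1,1$ invariants. The group $\SL_2(9)$
has none in these degrees, and the lifts of $\A_7$ and $\PSp_4(3)$ contain it. The
lift of $\Fe_2$ has no invariant sextic. The group $4.\M_{20}$ has one invariant
quartic, and the lift of $\muu_2^4\rtimes\A_6$ has none.
\end{case}

\begin{theorem}[\cite{Mu}]\label{th-Mukai}
A non-trivial finite perfect group of automorphisms of a K3 surface is $\A_5$,
$\A_6$, $\PSL_2(7)$ or $\M_{20}$. In the last three cases the invariant Picard
group has rank one. The group $\muu_3^4$ has no faithful symplectic action.
\end{theorem}

\begin{theorem}[\cite{KZ}, \cite{Ha}, \cite{Xu}]\label{th-rank}
Let $p$ be a prime and let $\muu_p^r$ act faithfully on a projective rationally
connected threefold. Then $r\le 3p/(p-1)$. If $p\ge5$, there is a fixed point.
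\end{theorem}

The group $\A_5$ has two non-trivial irreducible modules over $\FF_2$, both of
rank $4$. On the one in $\M_{20}$ it permutes the non-zero vectors, and the
hyperplanes, transitively. The one in $\Fe_2$ is projective, so the extensions of
$\A_5$ and of $\SL_2(5)$ by it split. Over $\FF_3$ the only non-trivial irreducible
$\A_5$-module of rank at most $4$ is the one in $\Fe_3$.

\begin{lemma}\label{l-index15}
Let $H$ be an extension of $E$ by an irreducible $E$-module $A$. Suppose that
either $E\in\{\A_5,\SL_2(5)\}$ and $A=\muu_p^4$ with $p\le3$, or $E=\SL_2(8)$ and
$A=\muu_2^6$. Then no subgroup $H_0\subset H$ of index at most $15$ is a section of
a finite subgroup of $\GL_3(\CC)\times\GL_1(\CC)$.
\end{lemma}
\begin{proof}
Assume the contrary. A finite $2$-subgroup of $\GL_3\times\GL_1$ is conjugate to a
monomial subgroup of $\GL_2\times\GL_1^2$. So the $2$-subgroups of $H_0$ have
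cyclic derived subgroups. Finite $2$-subgroups of $\SL_3$ need at most three
generators, and $3$-subgroups at most two. So $[H_0,H_0]$ has no section
$\muu_2^4$ or $\muu_3^3$. The image of $H_0$ in $E$ contains the center of $E$.

Suppose that $A\subset H_0$. Elements of order $5$ (of order $7$ if $E=\SL_2(8)$)
have no fixed vectors in $A$, so they do not lie in the image of $H_0$. Hence
$E\neq\SL_2(8)$, and the image of $H_0$ in $\A_5$ contains $\V_4$ or $\Sy_3$. If
$p=2$, then $[A,t]$ has rank $2$ for every involution $t\in\A_5$. If $p=3$, then
either the center of $E$ acts by $-1$ or $A$ is the module in $\Fe_3$, and in both
cases $[A,H_0]$ has rank at least $3$. Each of these is a contradiction.

Otherwise the image of $H_0$ in $E$ is proper, because $A$ is irreducible. Then
$A_0=A\cap H_0$ is a hyperplane and the image has index at most $7$. So
$E\ne\SL_2(8)$. Elements of order $5$ act irreducibly, so the image in $\A_5$ is
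$\A_4$. If $p=3$, then $[A_0,H_0]=A_0\simeq\muu_3^3$. If $p=2$, then $A$ is the
module in $\Fe_2$, and passing to a quotient we may take $H=\Fe_2$. Then
$H_0=A_0\rtimes\A_4$ maps onto a group $\muu_2^4\rtimes\muu_3$ with derived
subgroup $\muu_2^4$. Both cases are impossible.
\end{proof}

\begin{remark}\label{r-components}
If two components of a semisimple group act non-trivially on an orbit, this orbit
has at least $25$ points. Indeed, the second component either moves the orbits of
the first one, or preserves them and acts on each freely modulo its center.
\end{remark}

\section{Main reduction}\label{s-reduction}
Quotients of rationally connected varieties are rationally connected. So, by
induction and Theorem~\ref{th-simple}, we may assume the following in the rest of
the paper.

\begin{assumption}
The non-trivial finite perfect group $G$ acts faithfully on a projective
rationally connected threefold $X$. It is not simple and not in \eqref{eq-R}. All
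its non-trivial perfect sections of smaller order are listed.
\end{assumption}

If $G$ is quasi-simple, then by \eqref{eq-BCDP} it is $\SL_2(7)$, $\SL_2(9)$ or
$6.\A_6$. Each of these has a unique involution, the center of a subgroup $\Qu_8$.

\begin{lemma}\label{l-structure}
Suppose that $G$ is not semisimple. Then $G$ has an abelian minimal normal
subgroup and a non-central abelian chief factor. For any such factor $A=\muu_p^r$
one of the following holds.
\begin{itemize}
\item[(a)] $p\le3$, $r\ge4$, the order of $G/C_G(A)$ is divisible by $5$ and prime
to $77$, and $G$ has a section as in Lemma~\ref{l-index15}.
\item[(b)] $A=\muu_2^3$ is normal in $G$, and $G/A$ is $\PSL_2(7)$ or $\SL_2(7)$.
\item[(c)] $A=\muu_2^6$ is normal in $G$, and $G/A=\SL_2(8)$.
\item[(d)] $p\ge5$, $r\in\{2,3\}$, $A$ is normal in $G$, and $G/A$ is $\A_5$,
$\SL_2(5)$, $\PSL_2(7)$ or $\SL_2(7)$.
\end{itemize}
\end{lemma}
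\begin{proof}
Let $H$ be a non-semisimple quotient of $G$. If $H$ had no abelian minimal normal
subgroup, its socle would be a listed product of simple groups. Such a product has
a solvable outer automorphism group, so it would equal $H$. Applying this to $G$
and to a smallest non-semisimple quotient gives the first assertion.

Now let $H$ be a quotient in which $A$ is a minimal normal subgroup. The listed
group $H/A$ is generated by subgroups $E$ isomorphic to $\A_5$, $\SL_2(5)$,
$\PSL_2(7)$, $\SL_2(7)$ or $\SL_2(8)$. If $H/A$ is itself one of these, then
Theorem~\ref{th-rank} and the degrees of their modular representations leave only
(a)--(d). In (b)--(d) the group $H$ is not listed, so $H=G$.

Otherwise take any $E$ acting non-trivially on $A$. The derived series of its
preimage ends with a listed group that has a non-central chief factor inside $A$.
Hence $E=\A_5$, and this factor is $\muu_2^4$ or $\muu_3^4$. Every element of order
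$7$ of $H/A$ lies in some $E$, and $11$ divides neither $|\GL_6(2)|$ nor
$|\GL_4(3)|$. So (a) holds.
\end{proof}

In case (b) the center of $G$ is trivial, since the proper quotients are listed.
In case (c) the $63$ non-trivial characters of $A$ form one orbit. In case (d) the
stabilizer in $G/C_G(A)$ of a non-trivial character is cyclic and does not contain
$-1$. So its orbit has length at least $20$, or length $12$ with stabilizer
$\muu_5$.

The use of $\Qu_8$ in the next lemma goes back to \cite{P17}.

\begin{lemma}\label{l-noinv}
Let $G$ act faithfully on a projective klt threefold $Y$.
\begin{enumerate}
\item Let $G$ be quasi-simple, and let $T\subset Y$ be an invariant irreducible
surface fixed pointwise by the involution of $G$. Then $\Qu_8$ has no smooth fixed
point on any birational model of $T$.
\item $Y$ has no fixed point, no invariant irreducible curve of geometric genus at
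most one, and no invariant rational surface. Also $G\not\subset\PGL_4(\CC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $Y$ and $T$ are smooth. The group $\Qu_8$ acts on $T$
through an abelian group, so a smooth fixed point on a model gives a fixed point on
$T$ \cite[Appendix]{RY}. The involution is a commutator in $\Qu_8$. So it acts
trivially on the normal line at this point, which is absurd.

(ii) An invariant curve of genus one consists of fixed points. An invariant
rationally connected subvariety is dominated by one on an equivariant resolution
\cite[\S3]{PS}. After a blowup we get an invariant rational surface $T$. The kernel
of the action on $T$ is cyclic, hence central. Since $G$ is not in \eqref{eq-R},
Theorem~\ref{th-DI} shows that $G$ is $\SL_2(7)$, $\SL_2(9)$ or $6.\A_6$, and that
$T$ is birational to $\PP^2$ or $S_2$. But $\V_4$ has fixed points on both
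surfaces, contrary to (i). The last claim now follows from
Theorem~\ref{th-linear}.
\end{proof}

By the equivariant MMP \cite[\S4]{P12} we may assume that $X$ is a $G$-Mori fiber
space.

\section{Case: $X$ is a fibration}\label{s-fibrations}
\begin{lemma}
If $X\to S$ is a conic bundle, then $G$ is $\SL_2(7)$, $\SL_2(9)$ or $\SL_2(5)^2$,
and the kernel of the action on $S$ is the center of $G$.
\end{lemma}
\begin{proof}
The kernel $N$ lies in $\PGL_2$. If $N=\A_5$, then $G=\A_5\times G/N$ is in
\eqref{eq-R}. Otherwise $\Aut(N)$ is solvable, so $N$ is central. By
Theorem~\ref{th-DI} only $6.\A_6$ remains to be excluded. A generator of its center
has two fixed points on the geometric generic fiber, with different multipliers.
Each of them gives an invariant rational surface, contrary to Lemma~\ref{l-noinv}.
\end{proof}

Put $L=\CC(S)$ and let $\bar G$ be the image of $G$ in $\Bir(S)$.

\begin{lemma}\label{l-beta}
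The generic fiber of $X\to S$ is not $\PP^1_L$.
\end{lemma}
\begin{proof}
Suppose that it is, and choose $S$ as in Theorem~\ref{th-DI}. Represent a central
involution $z$ by a matrix over $L$ with determinant $\delta$. The fixed scheme of
$z$ on the generic fiber defines the double cover $T\to S$ given by $\sqrt\delta$.
Let $B$ be its branch curve. If $z=g^2$, then $\delta=u\cdot g(u)$ modulo squares,
where $u$ is the determinant of a matrix of the semilinear map $g$. Hence
\begin{equation}\label{eq-branch}
\text{if $g^2=z$, then $g$ preserves no component of $B$.}
\end{equation}

Let $G=\SL_2(5)^2$ with $z$ in the first factor. An element $g$ of order $4$ in the
second factor fixes a curve $\PP^1\times\{\mathrm{pt}\}$ pointwise. By
\eqref{eq-branch} this curve is not in $B$. So $g^2$ fixes both points of $T$ over
its general point. But $g^2$ and $z$ generate $\V_4\subset\PGL_2(L)$, so $g^2$ is
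the covering involution of $T$, a contradiction.

In the other cases $T$ is irreducible by Lemma~\ref{l-noinv}. By \eqref{eq-branch}
a Sylow $2$-subgroup of $\bar G$, of order $8$, permutes the components of $B$
freely. The group $\Pic(S)^{\bar G}$ is generated by the pull-back $\OOO(1)$ of a
line, and $\OOO(1)^2\le2$. Hence $B\in|\OOO(4e)|$ for some $e$. So $T$ is given by
$w^2=b$, where $b$ is invariant under the perfect lift of $\bar G$ to
$\SL_3(\CC)$. The action of a perfect group lifts to a double cover in at most one
way, so $w$ is invariant as well.

Take $\V_4$ diagonal, and let $P\in S$ be a fixed point over $(1:0:0)$. Then
$s=x_2/x_1$ and $t=x_3/x_1$ are local coordinates at $P$. Write
$B=\sum_{h\in\V_4}hB_0$, and let $c$ be a local equation of $B_0$. Pass to the
equivariant chart with coordinates $s'=s/t^j$ and $t$, where $j\gg0$. At its origin
$c$ is a monomial $m$ times a unit, so $b/x_1^{4e}$ is $m^4$ times a unit. The
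function $w/(x_1^{2e}m^2)$ is $\V_4$-invariant, and its square is a unit. So the
two points of $T$ over the origin are smooth and $\V_4$-fixed, contrary to
Lemma~\ref{l-noinv}(i).
\end{proof}

\begin{case}
\textbf{Prym varieties.} See \cite[\S\S3, 6, 7]{P18} for the following facts. Let
$\Delta\ne\varnothing$ be the ramification curve of the Brauer class of a conic
over the function field of a smooth rational surface. Suppose that $\Delta$ is
nodal and that the residual double cover is ramified on all branches at the nodes.
Then there is a standard conic bundle with discriminant $\Delta$. If it is
rational, then $\Delta$ is connected (Artin--Mumford) and the Prym variety is a
product of Jacobians (Clemens--Griffiths, Beauville).

Let $C$ be a connected nodal curve with such a cover. Two complementary subcurves
meet in an even number of points. If this number is two, glue the two points on each
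subcurve. The Prym variety is then the product of the Prym varieties of the two
resulting curves \cite[Cor.~3.16]{Sh}. If the number is always at least four and
the Prym variety is a product of Jacobians, then by \cite[Main Theorem]{Sh} the
curve $C$ is hyperelliptic, trigonal, a hyperelliptic curve with two points glued,
or a plane quintic. The maps to $\PP^1$ here are finite.
\end{case}

\begin{lemma}
If $X\to S$ is a conic bundle, then $X$ is not rational.
\end{lemma}
\begin{proof}
Suppose that $X$ is rational. By Lemma~\ref{l-beta}, after equivariant blowups of
$S$ we have a connected curve $\Delta$ as above. The curve and the class of its
cover are $\bar G$-invariant. Only a cyclic group can fix a component of $\Delta$
pointwise.

Start with $C=\Delta$. For a set $I$ of components let $\partial(I)$ be the number
of nodes joining $I$ to its complement. Suppose that $\partial(I)=2$ for some $I$,
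and take $|I|$ minimal. Since
$\partial(I\cap J)+\partial(I\cup J)\le\partial(I)+\partial(J)$, distinct
translates of $I$ have no common component. If they covered $C$, they would form a
cycle, on which the perfect group $\bar G$ could not act transitively. So they form
chains, each attached to the rest of $C$ at two points. Remove each chain and glue
these two points. Repeating this, we get a $\bar G$-curve $C$ with no such $I$. Its
Prym variety is a polarized direct factor of the original one, hence a product of
Jacobians. So $C$ is in Shokurov's list.

If $C$ is a union of five lines, then a simple factor of $\bar G$ preserves each
line and fixes its four nodes, which is impossible. So $C$ has at most four
components, and $\bar G$ acts faithfully on each. By the Hurwitz formula a smooth
curve with a faithful $\bar G$-action is the Klein quartic or has genus at least
$8$. In the second case it has no pencil of degree at most $3$, since such a pencil
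would be unique and $\bar G\not\subset\PGL_2(\CC)$. Hence $C$ is irreducible, it is
trigonal or a quintic, and its normalization is the Klein quartic $\Gamma$.

A quintic would have three nodes, but $\Gamma$ has no invariant set of six points.
So $C$ is trigonal. The map to $\PP^1$ is then the projection from a point
$x\in\Gamma$, and every line joining two glued points passes through $x$. These
lines form an invariant set, and $\bar G$ acts irreducibly on the plane, so there
are none. Thus $C=\Delta=\Gamma$, and the cover is a non-zero invariant class in
$H^1(\Gamma,\FF_2)$. But an element of order $7$ has characteristic polynomial
$1+t+\dots+t^6$ there, and so has no fixed vectors.
\end{proof}

\begin{lemma}
If $X\to\PP^1$ is a del Pezzo fibration, then $G=\SL_2(5)\times\PSL_2(7)$ and $X$
is birational to $(C\times S_2)/\muu_2$, where $C\to\PP^1$ is a double cover with
$2n\ge12$ branch points.
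\end{lemma}
\begin{proof}
Let $F$ be a general fiber and let $N\subset\Aut(F)$ be the kernel of the action on
the base. By Lemma~\ref{l-noinv} we have $G/N=\A_5$. Suppose that $G$ has a
non-central abelian chief factor $A$. It lies in $N$ and is of type (a) or (d).

If $K_F^2\ge5$, then general fibers are $N$-equivariantly isomorphic, because $F$
and the homomorphism $N\to\Aut(F)$ are rigid. So $G$ acts on $N$ through the
normalizer of $N$ in $\Aut(F)$, and hence through a finite subgroup of it
containing $N$. The derived series of this subgroup ends with a non-semisimple
group, contrary to Theorem~\ref{th-DI}.

Let $K_F^2\le4$. Then $\Aut(F)$ has no section $\muu_3^4$ or $\muu_p^2$ with
$p\ge5$ \cite{DI}, so $A$ is a $2$-group of rank at least $4$. In degree $3$ the
order of $\Aut(F)$ is not divisible by $16$. In degrees $1$ and $2$ the group $N$
acts on $|{-}K_F|$ with cyclic kernel, and $2$-subgroups of $\PGL_3$ need at most
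three generators. In degree $4$ the factor $A$ is the group $\muu_2^4$ of sign
changes, and $G$ permutes the five singular quadrics through $\A_5$. The solvable
group $N/A$ permutes them faithfully, so it is trivial. Then $G=\Fe_2$, a
contradiction.

So $G$ is semisimple. Let $G_1$ be the component that maps onto $\A_5$, and let
$M\subset N$ be the product of the others. As $G$ is not in \eqref{eq-R}, we have
$G_1=\SL_2(5)$, $N=M\times\muu_2$ and $M\ne1,\A_5$. Thus $M=\PSL_2(7)$ and $F=S_2$.
The generic fiber is a twist of $S_2$ by the centralizer $\muu_2$ of $M$. The
group $G_1$ acts faithfully on the corresponding double cover $C$. So $C$ is
connected and its branch locus is $\A_5$-invariant.
\end{proof}

The birational rigidity of these fibrations was studied by Krylov \cite{Kr}. We
give a direct argument, using the Torelli theorem in the manner of \cite{Be}.

\begin{lemma}
The threefold $(C\times S_2)/\muu_2$ is not rational.
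\end{lemma}
\begin{proof}
It is singular along $2n$ copies of the Klein quartic $\Gamma$. Let $Y$ be the
blowup of these curves, and let $z$ be induced by the covering involution of $C$.
Then $Y$ is smooth, $b_2(Y)=2n+2$, and
\[
H^3(Y,\QQ)=\bigl(H^1(C)\otimes K_{S_2}^\perp\bigr)\oplus H^1(\Gamma)^{\oplus2n},
\qquad b_3(Y)=26n-14 .
\]
The involution $z$ acts by $-1$ on the first summand, and trivially on the second
one and on the even cohomology. Write $U_j$ for an irreducible representation of
$M=\PSL_2(7)$ of degree $j$. Then $H^{1,2}(Y)$ is a sum of copies of $U_7$ and of
one of the two representations $U_3$.

Suppose that $Y$ is rational. Then its cohomology is torsion free, and its
intermediate Jacobian is a product of Jacobians $J(B)$, which are permuted by $M$.
We claim that $z=\pm1$ on each of them. Take a factor that is not contained in the
$U_7$-part. By Frobenius reciprocity the restriction of $U_3$ to its stabilizer has
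a constituent that occurs in neither $\bar U_3$ nor $U_6$. This fails for subgroups
of $\Sy_4$ and of $\muu_7\rtimes\muu_3$, so the stabilizer is $M$. By the Torelli
theorem $M$ acts on $B$, and $B/M=\PP^1$.

The multiplicity of $U_j$ in $H^1(B)$ is $-2j$ plus the sum of the codimensions of
the fixed spaces of the local monodromies. For orders $2,3,4,7$ these codimensions
are $2,4,4,6$ for $U_6$ and $4,6,6,6$ for $U_8$. Both multiplicities vanish, so the
orders are $(2,3,7)$ or $(2,4,7)$. Hence no non-trivial automorphism of $B$
commutes with $M$. As $z$ preserves $J(B)$, the claim follows by the Torelli
theorem.

Thus $z$ acts trivially on $H^*(Y,\FF_2)$. In the spectral sequence of equivariant
cohomology with $\FF_2$-coefficients, the row $H^3$ can cancel only against the
even rows. So the rank of $H^*_{\langle z\rangle}(Y,\FF_2)$ is at least
$(26n-14)-(4n+6)=22n-20$. By the localization theorem this rank is the total Betti
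number of the fixed locus. That locus is the disjoint union of $\PP^1\times\Gamma$
and $2n$ planes. Hence $22n-20\le6n+16$, so $n\le2$, a contradiction.
\end{proof}

\section{The anticanonical system}\label{s-Fano}
\begin{assumption}\label{a-Fano}
From now on $X$ is a $G\QQ$-Fano threefold that is not $G$-birational to a conic
bundle or a del Pezzo fibration. We put
\[
V=H^0(X,-K_X),\qquad h=\dim V,\qquad d=-K_X^3 .
\]
\end{assumption}

\begin{lemma}[cf. {\cite[\S5]{P12}}]\label{l-ample}
Let $Y$ be a canonical Gorenstein Fano threefold that is $G$-birational to $X$.
Then either $G=\SL_2(7)$ and $Y$ is the double solid of Example~\ref{ex-SL27}, or
$-K_Y$ is very ample. If $h^0(-K_Y)\ge7$, then $Y$ is an intersection of quadrics.
\end{lemma}
\begin{proof}
A non-empty base locus of $|{-}K_Y|$ is a point or a smooth rational curve
\cite{Shin}, so there is none. If $-K_Y$ is not very ample, then $Y$ is a double
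cover of a threefold of minimal degree. If it is very ample, $h^0\ge7$, and $Y$ is
not cut out by quadrics, then the quadrics through $Y$ cut out a fourfold of minimal
degree. If this variety of minimal degree is a scroll or a cone over a scroll, its
ruling gives an invariant pencil of rational surfaces on $Y$. For all this see
\cite{PCS}. Such a pencil contradicts \ref{a-Fano}. For a cone over the Veronese
surface we get a fixed point in the first case. In the second case $Y$ is a quintic
in $\PP(1,1,1,2,2)$ and contains the vertex line, which is invariant.

There remain the double covers of a smooth quadric and of $\PP^3$. The
anticanonical ring is then generated by $H^0(-K_Y)$ and one invariant, so $G$ acts
faithfully on $H^0(-K_Y)$. The quadric is excluded since $\SO_5\subset\PGL_4$. So
$Y=\{y^2=\phi_6\}$ and $-1\in G\subset\SL_4(\CC)$, while $i\notin G$. An invariant
line in $\PP^3$ would give a fixed point or an invariant rational curve on $Y$. So
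$G$ is irreducible, and Theorem~\ref{th-linear} and \ref{invariants} apply.
\end{proof}

\begin{case}\label{Gor-list}
\textbf{Gorenstein threefolds.} A Gorenstein $G\QQ$-Fano threefold has Picard
number at most $4$ \cite[II]{P13}. Finite subgroups of $\GL_3(\ZZ)$ are solvable,
so for a perfect group the Picard number is one. A smoothing has the same Picard
group \cite{Na}, \cite{JR}. Hence the threefold is $\PP^3$, a quadric, a del Pezzo
threefold ($-K\sim2H$, $H^3\le5$, $h^0(H)=H^3+2$), or of index one with
$h=d/2+3\le14$. Invariant Weil divisors on it are Cartier. If $H^3=1$, then $|H|$
has a single base point, so this case does not occur for $X$. For $H^3\ge2$ the
system $|H|$ gives a double cover of $\PP^3$ or an embedding \cite{Shin}.
\end{case}

\begin{case}\label{local}
\textbf{Non-Gorenstein points.} The basket of $X$ satisfies $\sum(r-1/r)<24$, see
\cite[\S6]{P12}. Let $P$ be a point of index $r\ge2$ with orbit of length $n$. Then
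$5\le n\le15$ and $r\le4$. If $n\ge8$, or if $r=3$, then $P$ is a cyclic quotient
singularity. The stabilizer $G_P$ lifts to a group $G_P^\sharp$ acting on the
index-one cover and on its tangent space $T^\sharp$. The subgroup $\muu_r$ acts
faithfully on the fiber of the canonical bundle. So it is central and meets
$[G^\sharp_P,G^\sharp_P]$ trivially. If $\dim T^\sharp=4$, then $\muu_r$ has a
one-dimensional eigenspace, and for $r=2$ its weights are $(1,1,1,0)$ \cite{Re}.
Hence
\begin{equation}\label{eq-local}
G_P^\sharp\subset\GL_3(\CC)\times\GL_1(\CC),\qquad [G_P,G_P]\subset\SL_3(\CC).
\end{equation}
The orbifold Riemann--Roch formula \cite{Re} gives $h=d/2+3-\sum(r-1)/(2r)$. If the
basket consists of $N\ge0$ points of index $2$, then
\begin{equation}\label{eq-RR}
d=2h-6+N/2,\qquad h^0(-2K_X)=5h-10+N .
\end{equation}
\end{case}

\begin{lemma}\label{l-p5}
Case {\rm(d)} of Lemma~\ref{l-structure} does not occur.
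\end{lemma}
\begin{proof}
Let $P$ be a non-Gorenstein point. If $A\not\subset G_P$, then $AG_P$ has index at
most $3$ and equals $G$. Then $A\cap G_P=1$ and $n\ge25$, which is false. So $A$
acts on $T^\sharp$, and its weights span the character group. By \eqref{eq-local}
the group $G_P$ permutes them through $\Sy_3$, and a transposition acts on $A$
trivially or as a reflection. But the image of $G_P$ in $\GL(A)$ lies in $\SL(A)$
and has order at least $60/15$. So $X$ is Gorenstein.

If the index of $X$ is $q\ge2$, an extension of $G$ by $\muu_q$ acts on
$H^0(-K_X/q)$, and $A$ acts non-trivially. This space has dimension at most $7$,
while orbits of non-trivial characters have length at least $12$. So $q=1$ and
$V=V_{12}\oplus V^A$, where $V_{12}$ is a sum of $12$ distinct characters and
$\dim V^A\le2$. As $X$ is an intersection of quadrics, Lemma~\ref{l-noinv} shows
that it misses the linear subspace corresponding to $V^A$. So the $A$-fixed point
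given by Theorem~\ref{th-rank} is one of the $12$ coordinate points. It is fixed by
a $5$-element acting non-trivially on $A$. This element permutes the at most four
weights of $A$ on the tangent space, so it fixes them, a contradiction.
\end{proof}

The next lemma refines \cite[Lemma~4.7]{P12}.

\begin{lemma}\label{l-divisor}
Let $D\equiv-\lambda K_X$ be a non-zero effective invariant Weil divisor. Then
$\lambda\ge1$. If $\lambda=1$, then $D$ is a smooth K3 or Enriques surface in the
smooth locus of $X$. Moreover, $G$ then acts on $D$ through $\A_6$, $\PSL_2(7)$ or
$\M_{20}$, with non-trivial cyclic kernel. In particular, if $V^G\neq0$, then $X$
is Gorenstein.
\end{lemma}
\begin{proof}
Let $c\le1$ be the log canonical threshold of $D$. Suppose that $c\lambda<1$. Then
perturbation and connectedness, as in \cite[Claim~4.7.1]{P12}, give an invariant
minimal log canonical center of a log Fano pair. It is rationally connected,
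contrary to Lemma~\ref{l-noinv}. So $\lambda\ge1$, and for $\lambda=1$ the pair
$(X,D)$ is log canonical.

Let $\lambda=1$ and take an equivariant dlt modification. Its dual complex is
connected, since $D$ is ample. It is a point, a segment, a circle, a disc, a sphere
or a real projective plane \cite{KX}. One-dimensional strata have genus at most
one, so no stratum of dimension at most one is invariant. Hence, if the complex is
not a point, $G$ acts on it non-trivially. It is then a surface, and $G$ acts
through $\A_5$. The kernel fixes a triple point and the three branches through it,
so it is abelian of rank at most $3$. By Lemmas~\ref{l-structure} and~\ref{l-p5}
the group $G$ is semisimple. So it is $\A_5$ or $\SL_2(5)$, which is excluded.

Thus $(X,D)$ is plt, and $D$ is a klt surface with $K_D\equiv0$. By
Kawamata--Viehweg vanishing $H^1(\OOO_D)=0$. As $D$ is not rational, it is a K3 or
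Enriques surface with Du Val singularities. The kernel of the action on $D$ is
cyclic, hence central. Apply Theorem~\ref{th-Mukai} to the minimal resolution, or
to its K3 cover and the perfect lift of the action. Since $G$ is not in
\eqref{eq-R}, we get the assertion about the group. The invariant Picard group has
rank one, so there are no exceptional curves and $D$ is smooth.

Near a point $P\in D$ take the cyclic cover, \'etale outside $P$, on which $D$
becomes Cartier. The preimage of $D$ is normal, and $D\setminus P$ is locally simply
connected. So the cover is trivial, $D$ is Cartier, and $X$ is smooth along $D$.
\end{proof}

The following construction is due to Alexeev \cite{Al}; cf. \cite[\S6]{P12}.

\begin{lemma}\label{l-Alexeev}
Let $X'$ be a terminal projective model of $X$, and let $W\subset H^0(-K_{X'})$ be
an invariant subspace of dimension at least $2$. Then $|W|$ has no fixed
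components, and there is an equivariant birational morphism $\tilde X\to X'$ with
the following properties.
\begin{enumerate}
\item $\tilde X$ is terminal and Gorenstein, $-K_{\tilde X}$ is nef, and
$W\subset H^0(-K_{\tilde X})$.
\item On $\tilde X$ the system $|W|$ has finitely many base points, all smooth, and
its general member is a smooth K3 surface. A subgroup that acts trivially on $W$
acts on this surface faithfully and symplectically.
\item If $-K_{\tilde X}$ is not big, then $|W|$ is free and $|{-}K_{\tilde X}|$
defines a contraction $\tilde X\to\Sigma$. Either $\Sigma=\PP^1$ and $\dim W=2$, or
this is a genus one fibration over a surface of minimal degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an equivariant resolution on which the mobile part $\mathscr M$ of $|W|$ is
free, and run the equivariant $(K+\mathscr M)$-MMP over $X'$. We get a terminal
pair $(\tilde X,\mathscr M)$. The rational sections of $-K_{\tilde X}$ in $W$ have
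divisors $\mathscr M+F$, where $F$ is invariant and $-F$ is nef over $X'$. By the
negativity lemma $F\ge0$.

Suppose that $F\neq0$. Then $K+\mathscr M\sim-F$ is not pseudo-effective. The
absolute MMP ends with a terminal $G$-Mori fiber space, which is $G\QQ$-Fano by
\ref{a-Fano}. On it $F\sim-K-\mathscr M$ is ample, so $F\equiv-\lambda K$ with
$0<\lambda<1$. This contradicts Lemma~\ref{l-divisor}.

So $F=0$. By \cite[Lemma~1.22]{Al} the base points of $\mathscr M$ are isolated,
smooth and of multiplicity one. Since $H^1(\OOO)=H^2(\OOO)=0$, a general member is
connected and is a K3 surface. Its $2$-form is the residue of the inverse of its
equation. This proves (i) and (ii).

A base point would give $-K_{\tilde X}^3>0$. So in (iii) the system is free, and we
take its Stein factorization $\Sigma$. If $\Sigma$ is a curve, use the
connectedness of a general member. If $\Sigma$ is a surface, then
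$H^1(\OOO_\Sigma)=0$, and a general member of the induced system is a smooth
rational curve, being the base of an elliptic K3 surface. So the complete system
embeds $\Sigma$ as a surface of minimal degree.
\end{proof}

\begin{remark}\label{r-surface}
If an involution fixes a surface pointwise, then the anticanonical sections fixed
by it vanish on this surface. So, if $V^G=0$, an involution that acts trivially on
a non-zero subrepresentation of $V$ fixes no surface.
\end{remark}

\begin{lemma}\label{l-trace}
Let $2K_X$ be Cartier and let $\sigma\in G$ be an involution, with trace $\tau_m$
on $H^0(-mK_X)$. Let $R$ and $C$ be the two- and one-dimensional parts of its fixed
locus. Suppose that every fixed point where $\sigma$ acts non-trivially on the
fiber of $\OOO(2K_X)$ is of type $\frac12(1,1,1)$. Let $n_+$ and $n_-$ count those
where $\sigma$ lifts to $\pm(i,i,-i)$ and $\pm(i,i,i)$ respectively. Then
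\begin{equation}\label{eq-tau2}
\tau_2=\tau_1+2+2K_X^2\cdot R-n_++n_- .
\end{equation}
Suppose further that $R=0$ and that $\sigma$ fixes no other non-Gorenstein points.
Let $\nu$ be the length of the fixed scheme at the Gorenstein points where $\sigma$
acts on $\OOO(K_X)$ by $-1$. Put $\deg C=-K_X\cdot C$. Then
\begin{equation}\label{eq-eight}
\deg C+\nu+2n_+-2n_-=8 .
\end{equation}
If moreover $n_\pm=0$, then $\tau_1=\frac12\deg C-1$, so $-1\le\tau_1\le3$.
\end{lemma}
\begin{proof}
Define $\tau_m$ for all $m\in\ZZ$ as the alternating trace on cohomology. Then
$\tau_0=1$, and $\tau_{-1-m}=-\tau_m$ by Serre duality. By \cite{BFQ} the number
$\tau_m$ is a sum over the connected components of the fixed locus. Each of the
$n_\pm$ points is isolated. It contributes to $\tau_0$ the average of
$1/\det(1-\tilde\sigma)$ over the two lifts $\tilde\sigma$, which is $\pm\frac14$.
Its contribution changes sign when $m$ increases by $2$. The other components
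contribute to $\tau_{2j}$ a polynomial in $j$ of degree at most $2$, with quadratic
term $(K_X^2\cdot R)j^2$. Computing $\tau_2-2\tau_0+\tau_{-2}$ gives
\eqref{eq-tau2}.

Under the further hypothesis $\sigma$ acts trivially on $\OOO(K_X)$ along $C$. The
components where it does so contribute a linear function of $m$ with slope
$\frac14\deg C$. The remaining Gorenstein fixed points are isolated. Near such a
point $X$ is given by an invariant equation in $\CC^4$, with
$\sigma=(-1,-1,-1,1)$. So these points contribute $(-1)^m\nu/8$. By duality the
linear function is $\frac18(2m+1)\deg C$. Now put $m=0$ and $m=1$.
\end{proof}

\begin{lemma}\label{l-quotient}
Let $2K_X$ be Cartier. Let $A\subset G$ be a normal elementary abelian $2$-group
whose stabilizers act trivially on the fibers of $\OOO(2K_X)$. Let
$R\equiv-\lambda K_X$ be the sum of the surfaces fixed by involutions of $A$. If
$\lambda>3$, then $(\lambda-3)d=|A|/2$.
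\end{lemma}
\begin{proof}
The divisor $-2K_X$ descends to a Cartier divisor $L$ on the klt threefold
$Y=X/A$. We have $L^3=8d/|A|$ and $-K_Y\equiv sL$ with $s=(1+\lambda)/2>2$. By
vanishing, $\chi(tL)=(t+1)(t+2)(L^3t/6+1/2)$. The coefficient of $t^2$ is also
$sL^3/4$. So $(s-2)L^3=2$.
\end{proof}

\section{Case: $X$ is Gorenstein}\label{s-Gor}
In this section $X$ is Gorenstein.

\begin{lemma}\label{l-hyp}
If $X\subset\PP^4$ has degree $m\in\{3,4\}$ and there is no invariant hyperplane,
then $X$ is the Fermat hypersurface and $G=\Fe_m$.
\end{lemma}
\begin{proof}
The obstruction to lifting $G$ to $\SL_5(\CC)$ is killed by $5$ and by the index of
$X$, so it vanishes. An invariant line would lie in $X$ or meet it in at most four
points. So $G$ is irreducible, and by Theorem~\ref{th-linear} it is monomial. Its
diagonal subgroup $D$ is not scalar, and $G/D=\A_5$. If a variable occurs to the
first power in a monomial of the equation, then by the $3$-transitivity of $\A_5$
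it can be replaced by a variable absent from this monomial. This would force $D$ to
be scalar. If $x_i^2x_j^2$ occurs, then $D$ has exponent $2$ and $G=\Fe_2$. So $X$
is the Fermat hypersurface, and $D=\muu_m^4$.
\end{proof}

\begin{remark}\label{r-V4}
A perfect group acting on a terminal intersection of two quadrics in $\PP^5$ has a
fixed point or an invariant hyperplane. Indeed, it preserves the at most six
singular members of the pencil, so it acts trivially on the pencil. The vertex of a
singular member is a point, or a line meeting the threefold in at most two points.
\end{remark}

\begin{lemma}
If the index of $X$ is at least $2$, then we are in case {\rm(ii)} or {\rm(iv)} of
Theorem~\ref{th-main-2}.
\end{lemma}
\begin{proof}
As $G\not\subset\PGL_4(\CC)$ and there is no fixed point, $X$ is neither $\PP^3$
nor a quadric. So $-K_X\sim2H$, and $|H|$ has no invariant member by
Lemma~\ref{l-divisor}. Remark~\ref{r-V4} excludes $H^3=4$. If $H^3=5$, then $X$ is
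smooth \cite[I, Th.~1.7]{P13} and $\Aut(X)=\PGL_2(\CC)$. For $H^3=3$ use
Lemma~\ref{l-hyp}. If $H^3=2$, then $X=\{u^2=\phi\}$ and $G$ is the image of a
perfect subgroup of $\SL_4(\CC)$ fixing $u$ and $\phi$. As
$G\not\subset\PGL_4(\CC)$, this subgroup contains $i$. Now apply
Theorem~\ref{th-linear} and \ref{invariants}.
\end{proof}

So let the index be one. By Lemma~\ref{l-ample} we may assume that
$X\subset\PP(V^*)$.

\begin{lemma}
If $V^G\ne0$, then $X$ is the quartic of Example~\ref{ex-Mukai} or~\ref{ex-SL27},
with $G=4.\M_{20}$ or $\SL_2(7)$ respectively.
\end{lemma}
\begin{proof}
Write $V=\CC y\oplus W$ with $y$ invariant, and put $D=\{y=0\}$. Let $Z\ne1$ be the
cyclic kernel from Lemma~\ref{l-divisor}. It acts on the normal bundle of $D$ by a
faithful character, and by the same character on $W=H^0(D,-K_X|_D)$. The system
$|W|$ is free, since a base point would be $G$-fixed. So $Z$ acts freely outside
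$D$, and $-K_X$ is the pull-back of a Cartier divisor $H$ on $Y=X/Z$ with
$H^0(H)=W$. Thus $Y$ is a Gorenstein $G\QQ$-Fano threefold, and the Hurwitz formula
gives $-K_Y\sim|Z|H$. Hence $|Z|\le4$.

If $|Z|=4$, then $Y=\PP^3$ and $X=\{y^4=\phi\}$, so $G=4.\M_{20}$ by
Theorem~\ref{th-linear}. If $|Z|=3$, then $G=3.\A_6$, which is excluded. Let
$|Z|=2$. Then $Y\ne\PP^3$ because $X$ has index one. Every summand of $W$ has even
dimension, so $H^3=2$ by \ref{Gor-list} and Remark~\ref{r-V4}. Thus
$Y=\{u^2=\phi_4\}$, and $G\subset\SL(W)$ has center $\pm1$. By
Theorem~\ref{th-linear} and \ref{invariants} we get $G=\SL_2(7)$. The only invariant
in $H^0(2H)$ is $u$, so $u=y^2$.
\end{proof}

From now on $V^G=0$, so $V$ has no one-dimensional summand. If $h=5$, then
Lemma~\ref{l-hyp} applies. If $h=6$, then $X$ is the intersection of a cubic with
an invariant quadric of corank at most $2$. A vertex point would give a
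one-dimensional summand, and a vertex line would give a fixed point. So
$G\subset\PSO_6\simeq\PGL_4$, which is false.

It remains to exclude $7\le h\le14$, where $X$ is an intersection of quadrics. For
$h=7$ there are three quadrics. We postpone case (b) of Lemma~\ref{l-structure} to
Lemma~\ref{l-b}, and assume in the rest of this section that it does not hold.

\begin{lemma}
If $h\ge7$, then $G$ has no central involution.
\end{lemma}
\begin{proof}
Let $z$ be one. Both eigenspaces $V^\pm$ are non-zero, and $\dim V^-$ is even. By
Remark~\ref{r-surface} and \eqref{eq-eight} we have $\deg C+\nu=8$. By
Lemma~\ref{l-noinv} an invariant finite set has at least five points. Likewise an
invariant curve has degree at least five, since a plane quartic in $X$ would span a
plane in $X$. So there are two cases.

Note that if $G/\langle z\rangle$ acts transitively on eight points, then, being
listed, it acts through $\PSL_2(7)$. In this situation $G$ is semisimple, with one
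component covering $\PSL_2(7)$ and at most one other component.

\emph{Case $\nu=8$.} We get an orbit of eight smooth points. The stabilizer
contains $\muu_7\rtimes\muu_3$, which is irreducible on the tangent space. So there
is no other component, and $G=\SL_2(7)$. As $\tau_1=-1$, the pair
$(\dim V^-,\dim V^+)$ is $(4,3)$ or $(6,5)$, and only the first is possible. Then
$S^2V^+$ is irreducible, and all summands of $V^-\otimes V^+$ have even dimension.
So the three quadrics lie in $S^2V^-$, and $X$ contains an invariant plane, a
contradiction.

\emph{Case $\deg C=8$.} Here $\tau_1=3$, so $\dim V^+$ is $5$ or $7$. Let
$U\subset(V^+)^*$ be the span of $C$. The curve $C$ is irreducible or an orbit of
eight lines.

Suppose that it consists of lines, and let $U_0\subset U$ be the plane
corresponding to one of them. The subgroup $\muu_7$ of its stabilizer acts
trivially on $U_0$. If there is another component acting non-trivially on $U_0$,
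then $U=U_0\otimes U'$. Here $U'$ is a non-trivial $\SL_2(7)$-module of dimension
at most $3$ with a $\muu_7$-fixed vector, which is impossible. Otherwise $U$ is an
$\SL_2(7)$-module without trivial summands and with $\dim U^{\muu_7}\ge2$. This
forces $\dim U\ge8$.

So $C$ is irreducible. A non-trivial perfect group acts on it, so its geometric
genus is at least $3$. We have $\dim U\ge5$, since otherwise $X\cap\PP(U)$ would
contain a surface. Also $\dim U\neq6$, as $V$ has no one-dimensional summand. By
Castelnuovo's bound $\dim U=5$ and the genus is at most $5$. By the Hurwitz formula
$G$ acts on $C$ through $\A_5$ or $\PSL_2(7)$. So $U$ is the irreducible
five-dimensional representation of $\A_5$, and the genus is $4$ or $5$. In genus
$4$ the orbits have lengths $12$, $30$, $60$, so no linearized line bundle has
degree $8$. In genus $5$ the curve is canonical and lies on exactly three quadrics.
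But the summands of $S^2U$ have dimensions $1,4,5,5$.
\end{proof}

\begin{lemma}
If $h\ge7$, then $G$ has no non-central abelian minimal normal subgroup $A$.
\end{lemma}
\begin{proof}
Some orbit of non-trivial characters of $A$ has length at most $14$. So we are in
case (a) of Lemma~\ref{l-structure}.

Let $A=\muu_3^4$. Then $V^A=0$ by Lemma~\ref{l-Alexeev} and Theorem~\ref{th-Mukai}.
An automorphism of order $5$ permutes the non-trivial characters freely, so $h=10$
and $d=14$. The divisor $-3K_X$ descends to a Cartier divisor on $X/A$ with cube
$27\cdot14/81$, which is not an integer.

So $A$ is a $2$-group. The listed group $G/C_G(A)$ has no non-trivial normal
$2$-subgroup, has order prime to $77$, and acts faithfully and transitively on at
most $14$ points. So it is $\A_5$ or $\A_6$, and $A$ has rank $4$. It is not
transitive on the $15$ non-trivial characters, so it is $\A_5$ and $A$ is the
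module in $\Fe_2$. Let the characters in the orbits of length $5$ and $10$ have
multiplicities $m$ and $m'$ in $V$, and put $k=\dim V^A$. Then $(m,m')$ is $(1,0)$,
$(2,0)$ or $(0,1)$. The two classes of involutions of $A$ have traces
\[
m-2m'+k\qquad\text{and}\qquad -3m+2m'+k .
\]

Suppose that $k>0$, so $k\ge2$. By Remark~\ref{r-surface} and Lemma~\ref{l-trace}
both traces are at most $3$. Hence $(m,m',k)=(1,0,2)$ and $h=7$. The invariant line
given by $V^A$ misses $X$. So the net of quadrics projects isomorphically onto
$S^2V^A$, on which $G$ acts as the icosahedral group. The net lies in
$S^2V^A\oplus\langle x_1^2,\dots,x_5^2\rangle$, where the $x_i$ are the other
eigenvectors of $A$. The second summand is induced from a character of a subgroup
of index $5$, and this subgroup is irreducible on $S^2V^A$. So the net equals
$S^2V^A$, which is absurd.

Thus $k=0$, $h=10$ and $d=14$. One of the traces is less than $-1$, so some
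involution fixes a surface. With the notation of Lemma~\ref{l-quotient}, $\lambda$
is a positive integer. The degree $14\lambda$ of $R$ is divisible by $5$, since the
classes have $5$ and $10$ elements. So $\lambda\ge5$, and that lemma gives
$14(\lambda-3)=8$, a contradiction.
\end{proof}

\begin{lemma}
The case $h\ge7$ does not occur.
\end{lemma}
\begin{proof}
Suppose first that $G$ is not semisimple. By the last two lemmas it has a central
subgroup $\muu_p$ with $p$ odd, and the quotient is listed and not semisimple.
Unless $p=3$ and the quotient is $\Fe_3$, the radical of the quotient lifts to a
normal subgroup of $G$, which contradicts the same lemmas. The module $\muu_3^4$
has no invariant linear or alternating form. So in the remaining case its preimage
is $\muu_3^5$, contrary to Theorem~\ref{th-rank}.

So $G$ is semisimple. It has at least two components, and none of them is
$\SL_2(5)$. We claim that no component $G_1$ acts trivially on an irreducible
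summand $W\subset V$. Suppose that it does. Then $\dim W\ge3$. Take $\tilde X$ from
Lemma~\ref{l-Alexeev}; we have $-K_{\tilde X}^3\le d\le22$.

Let $P$ be a base point of $|W|$. Its orbit has at most $22$ points. The stabilizer
of $P$ in $G_1$ embeds into $\SL_2(\CC)$ through the tangent plane of a general
member. So $G_1$ moves $P$, and by Remark~\ref{r-components} another component
fixes $P$. That component is irreducible on the tangent space. Hence the stabilizer
in $G_1$ acts by scalars and has order at most $2$. This is impossible, as its
index is at most $22$.

So $|W|$ defines a $G_1$-invariant morphism. It is not generically finite, since
$|G_1|>22$. So it factors through a genus one fibration over a surface $\Sigma$ of
degree at most $12$, finite over the image. Then $G_1$ acts trivially on $\Sigma$,
and so on the fibers, a contradiction. This proves the claim.

Every summand of $V$ now has dimension at least $9$. So $V$ is irreducible, the
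center of $G$ is trivial, and $V$ is a tensor product of representations of degrees
$3,3$ or $3,4$ of two simple groups. As $G$ is not in \eqref{eq-R}, we get
$G=\PSL_2(7)^2$ and $h=9$. Then $X$ lies on exactly $10$ independent quadrics
\cite[\S5]{P12}, while the summands of $S^2V$ have dimensions $36$ and $9$.
\end{proof}

\section{Case: $X$ is not Gorenstein}\label{s-nonGor}
Let $P\in X$ be a non-Gorenstein point, with the notation of \ref{local}. By
Lemma~\ref{l-divisor} we have $V^G=0$. By \eqref{eq-local} and
Lemma~\ref{l-index15}, either $G$ is semisimple or case (b) of
Lemma~\ref{l-structure} holds.

\begin{lemma}\label{l-linear}
\begin{enumerate}
\item Let $P$ have index $2$ or be a cyclic quotient of index $4$. Then every
involution in $[G_P,G_P]$ fixes a surface.
\item Let $P$ be of type $\frac12(1,1,1)$ or $\frac13(1,1,2)$. Let $\Lambda_P$ be
spanned by the local sections $x_j\,\partial_1\wedge\partial_2\wedge\partial_3$,
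where $x_j$ runs over the coordinates of weight one. Then $V$ embeds into the
representation induced from $\Lambda_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The involution lifts to $(-1,-1,1)\in\SL_3(\CC)$. Its product with the
involution of $\muu_r$ is a reflection of $T^\sharp$.

(ii) Take leading terms along the orbit of $P$. Let $X'$ be the weighted blowup of
this orbit with the indicated weights. It is terminal, and $H^0(-K_{X'})=V$. The
sections with zero leading terms vanish on the exceptional divisors. So they are
zero by Lemma~\ref{l-Alexeev}.
\end{proof}

\begin{lemma}\label{l-quasi}
If $G$ is quasi-simple, then $V\ne0$ and the involution $z\in G$ acts on $V$ by
$-1$.
\end{lemma}
\begin{proof}
The subgroups of index at most $15$ give two kinds of points. If
$n\in\{6,7,14,15\}$, then $\Qu_8\subset G_P$ and $z\in[G_P,G_P]$. If $n=8$ or $10$,
then $G_P$ modulo its center is $\muu_7\rtimes\muu_3$ or $\muu_3^2\rtimes\muu_4$.
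These are not sections of finite subgroups of $\PGL_2(\CC)$, so $G_P^\sharp$ is
irreducible in $\GL_3$. Then $P$ is of type $\frac12(1,1,1)$ and $z$ lifts to
$\pm(i,i,i)$.

At a point of the second kind $z$ acts on $\Lambda_P$ by $-1$. The same holds at a
point of the first kind with $r=3$, where $z=(-1,-1,1)$. At the other points $r=2$,
or $r=4$ and $P$ is a cyclic quotient since $n\ge6$. There $z$ fixes a surface. By
Lemma~\ref{l-linear} and Remark~\ref{r-surface}, $z$ acts on $V$ by $-1$ in all
cases.

Suppose that $V=0$. All points of the basket have the same index, since
$6\cdot\frac32+6\cdot\frac83>24$. If $r\ge3$, then
$\sum(r-1)/(2r)\le\frac18\sum(r-1/r)<3$ and $h>0$. So $r=2$, and \eqref{eq-RR}
gives
\[
d\le3/2,\qquad h^0(-2K_X)=2+2d\le5 .
\]
By \eqref{eq-tau2} we have $\tau_2=2+2K_X^2\cdot R+n_-$, where $n_-=0$ or
$n_-\ge8$. Hence $n_-=0$ and $K_X^2\cdot R\le d$. If $R\ne0$, then by
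Lemma~\ref{l-divisor} it is a smooth Cartier divisor with $R\equiv-K_X$ and
$K_R\equiv0$. Then $d=(R|_R)^2$ is an even integer, which is false. So $\tau_2=2$,
and the $(-1)$-eigenspace of $z$ in $H^0(-2K_X)$ has dimension $d$. This dimension
is even because $G$ is perfect, again a contradiction.
\end{proof}

\begin{lemma}\label{l-products}
If $G$ is semisimple with at least two components, then $G$ is
$\SL_2(5)\times\PSL_2(7)$ or $\A_5\times3.\A_6$. Moreover $V\neq0$, the center acts
on $V$ by scalars, and the second factor acts non-trivially.
\end{lemma}
\begin{proof}
By Remark~\ref{r-components} exactly one component $G_1$ moves $P$. The product
$G_2$ of the others lies in $\SL_3(\CC)$, so it is $\A_5$, $\SL_2(5)$, $\PSL_2(7)$
or $3.\A_6$. Its centralizer in $\GL_3\times\GL_1$ is abelian. So $G_1$ has an
abelian subgroup of index $n\le15$. Hence $G_1$ is $\A_5$ or $\SL_2(5)$, and
$n\in\{12,15\}$. Since $G$ is not in \eqref{eq-R} and its proper quotients are
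listed, $G$ is $\SL_2(5)^2$ or one of the two groups in the statement. There is a
single non-Gorenstein orbit, of type $\frac12(1,1,1)$. If $n=15$, then
$G=\A_5\times3.\A_6$ and $\V_4$ embeds into $\CC^*/{\pm1}$, which is absurd. So
$n=12$ and $h=d/2>0$. For the two groups in the statement $T^\sharp$ is irreducible
under $G_2$, and Lemma~\ref{l-linear}(ii) gives the assertion.

Let $G=\SL_2(5)^2$. The centralizer of $G_2$ consists of the matrices
$(\alpha,\alpha,\beta)$. So, up to sign, the three central involutions lift to
$(-1,-1,1)$, $(i,i,i)$ and $(i,i,-i)$. The first fixes a surface, so it acts on $V$
by $-1$. Hence the leading terms of $V$ involve only $x_1$ and $x_2$, and the third
involution acts trivially on $V$. It therefore fixes no surface. But it has
$n_+=12$ and $n_-=0$, contrary to \eqref{eq-eight}.
\end{proof}

\begin{lemma}
If $G$ is semisimple, then $G=\SL_2(7)$ and $X$ is $G$-birational to the double
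solid of Example~\ref{ex-SL27}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l-Alexeev} to $W=V$. Then $H^0(-K_{\tilde X})=V$, and by the last
two lemmas a non-trivial central element acts on it by a scalar. If
$-K_{\tilde X}$ is big, the anticanonical divisor of the anticanonical model is
thus not very ample, and Lemma~\ref{l-ample} applies.

Otherwise $\A_6$ or $\PSL_2(7)$ acts non-trivially on $\Sigma$, so
$\Sigma\simeq\PP^2$. A second component would act trivially on $\Sigma$, and hence
on the genus one fibers. So $G$ is quasi-simple. Now $\Qu_8$ fixes a point of
$\Sigma$, so $z$ acts trivially on the line bundle $\OOO_\Sigma(1)$, and hence on
$V$. This contradicts Lemma~\ref{l-quasi}.
\end{proof}

In the last lemma $X$ may also be Gorenstein.

\begin{lemma}\label{l-b}
Case {\rm(b)} of Lemma~\ref{l-structure} does not occur.
\end{lemma}
\begin{proof}
Let $P$ be a non-Gorenstein point. Suppose that $A\subset G_P$. The image of $G_P$
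in $\GL(A)$ contains $\muu_7$ or one of the two classes of subgroups $\A_4$. So
either $[A,G_P]=A$, or $[A,\V_4]$ has rank $2$. The first contradicts
\eqref{eq-local}, since $\muu_2^3\not\subset\SL_3(\CC)$. The second is impossible,
since $2$-subgroups of $G_P$ have cyclic derived subgroups. Hence either
\begin{itemize}
\item $n=14$ and $A\cap G_P\simeq\V_4$ lies in $[G_P,G_P]$, or
\item $n=8$ and $G=A\rtimes G_P$, where $G_P=\PSL_2(7)$ as the center is trivial.
\end{itemize}
In both cases $r=2$. So $X$ has $N\in\{0,8,14\}$ non-Gorenstein points, all of type
$\frac12(1,1,1)$. If $N=0$, then by \S\ref{s-Gor} the index is one and
$7\le h\le14$.

We have $V^G=0$. Write $h=7m+k$ with $k=\dim V^A$. Each involution $a\in A$ has
$\tau_1=k-m$. If $N=8$, then $h>0$, and the representation induced from
$\Lambda_P$ has two irreducible summands, of dimensions $3$ and $21$. So $(m,k)$ is
$(0,3)$, $(3,0)$ or $(3,3)$.

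\emph{We claim that $a$ fixes no surface.} Suppose that it fixes a divisor $R_a$,
and write $R=\sum R_a\equiv-\lambda K_X$. Then $k=0$ by Remark~\ref{r-surface}. By
\eqref{eq-RR} the degree $d$ is an integer prime to $7$. Since
$\lambda d=7K_X^2\cdot R_a$, the numerator of $\lambda$ is divisible by $7$.

If $N=0$, then $\lambda\in\ZZ$. If $N=8$, then $d=40$ and $R$ is Cartier, so
$40\lambda^3\in\ZZ$ and $2\lambda\in\ZZ$. If $N=14$, then $\lambda\in\ZZ$ because
$K_X$ generates $\Cl(X)^G$. To see this we argue as in \cite[\S6]{P12}. A non-zero
invariant torsion class $T$ would have $\chi(T)=0$ by vanishing, while
Riemann--Roch gives $1$ or $1-\frac{14}8$. If $-K_X\sim qB$ with $q\ge2$, then
similarly $0=\chi(-B)\le1-\frac{14}8$.

Thus $\lambda\ge7/2$, and Lemma~\ref{l-quotient} gives $(\lambda-3)d=4$. This
leaves only $N=14$, $d=1$, $\lambda=7$. In the notation of the proof of that lemma,
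$-K_Y\equiv4L$, so $Y=\PP^3$. The divisors $R_a$ map to seven planes that form an
orbit of $G/A=\PSL_2(7)$. The action on $\PP^3$ comes from a representation of
degree $1+3$, or from the faithful representation of $\SL_2(7)$ of degree $4$. In
the first case $\Sy_4$ preserves only the invariant plane, and in the second it
preserves none. This proves the claim.

By Lemma~\ref{l-linear}(i) we now have $N\ne14$. So $-1\le\tau_1\le3$ by
Lemma~\ref{l-trace}. By \eqref{eq-RR} and \eqref{eq-tau2},
\[
8\dim H^0(-2K_X)^A=5h-10+N+7(\tau_1+2)=40m+12\tau_1+4+N,
\]
so $\tau_1$ is odd.

If $N=8$, this leaves $(m,k)=(0,3)$. Apply Lemma~\ref{l-Alexeev} to $V$. Since
$h=3$, the divisor $-K_{\tilde X}$ is not big. So $A$ acts symplectically on an
elliptic K3 surface and preserves every fiber. It then acts by translations, which
is impossible for $\muu_2^3$.

If $N=0$, then $m=1$, and $k=0$ or $4$. Suppose that $k=4$. Then $G/A=\SL_2(7)$,
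and the preimage of its center is $A\times\langle z\rangle$, where $z$ commutes
with an element of order $7$. So $z$ is scalar on both summands of $V$, and is
central in $G$, which is false. Hence $h=7$. The three quadrics lie in the span of
the squares of the eigenvectors of $A$. This span is induced from a character of a
subgroup of index $7$ in $G/A$. Its summands have dimensions $1,6$ or $7$, so it
has no subrepresentation of dimension $3$, a contradiction.
\end{proof}

Every case has now led either to a non-rational fibration from
\S\ref{s-fibrations} or to one of the non-rational Fano threefolds of
\S\ref{s-examples}. This proves Theorem~\ref{th-main-2} and, with
Example~\ref{ex-rational}, Theorem~\ref{th-main-1}.

\end{document}
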